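\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand\Km{\mathrm{Km}}
\newcommand\SU{\mathrm{SU}}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\oo{\mathcal O}
\newcommand\LL{\mathcal L}
\newcommand\wS{\widetilde S}

\begin{document}
\title{Orbifolds of Nikulin type and the Coble quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all orbifolds of Nikulin type with a polarization of degree $2$ and divisibility $1$ by means of a curve of genus $3$ and a point of $\PP^7$. The general one is a double cover of the variety of lines through this point that are bitangent to the Coble quartic of the curve. With no generality assumption, the polarization is base point free and gives a double cover of a complete intersection in $\PP^6$, of type $(2,6)$ along one Heegner divisor and of type $(3,4)$ everywhere else.
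\end{abstract}
\maketitle

\section{Introduction}
Irreducible symplectic orbifolds are the compact K\"ahler orbifolds whose smooth locus is simply connected and carries a symplectic form spanning the space of holomorphic $2$-forms. Those of \emph{Nikulin type} are obtained by dividing a fourfold of $K3^{[2]}$-type by a symplectic involution, blowing up the singular surface of the quotient, and deforming. They have $28$ singular points, of type $\C^4/\pm1$.

In this paper a \emph{polarized orbifold} is a pair $(Y,H)$, where $Y$ is of Nikulin type and $H$ is an ample line bundle of divisibility $1$ and Beauville--Bogomolov--Fujiki degree $q(H)=2$. These pairs have an irreducible moduli space $\mathcal M$ of dimension $13$. Camere, Garbagnati, Kapustka and Kapustka proved the following.

\begin{thm}[{\cite[\S5.2]{CGKK}}]\label{thm:CGKK}
For a general polarized orbifold, $\varphi_{|H|}$ is the quotient by an involution $\iota$ onto a special complete intersection $(3,4)$ in $\PP^6$. It is branched along a surface of degree $48$.
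\end{thm}

This result does not say which complete intersections occur, nor what happens when $(Y,H)$ is not general. Our aim is to answer both questions.

Let $C$ be a smooth curve of genus $3$ and let $\Km\subset\PP^7$ be the Kummer threefold of its Jacobian. Given $p\in\PP^7$, choose coordinates $(x_0:\dots:x_6:\lambda)$ with $p=(0:\dots:0:1)$. We define a subscheme $J(C,p)\subset\PP(1^8,2)$, with coordinates $x_0,\dots,x_6,y$ of weight $1$ and $z$ of weight $2$, as follows.
\begin{itemize}
\item If $C$ is not hyperelliptic, let $\Psi=\sum b_i(x)\lambda^{4-i}$ be the \emph{Coble quartic}, the unique quartic singular along $\Km$. We call $p$ \emph{admissible} if $p\notin\Km$. Then $J(C,p)$ is defined by the identity of polynomials in $\lambda$
\[(\sqrt{b_0}\,\lambda^2+y\lambda+z)^2=\Psi .\]
\item If $C$ is hyperelliptic, the moduli space $\SU_C(2)$ of vector bundles is a double cover of a quadric $\{Q=0\}\subset\PP^7$, branched along a quartic section $\{Q=B=0\}$. We call $p$ \emph{admissible} if it is not on this branch locus. Then $J(C,p)$ is defined by the condition that $\lambda^2+y\lambda+z$ divides both $Q$ and $B$.
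\end{itemize}
When $\Psi(p)\neq0$ we can normalize $b_0=1$ and $b_1=0$. Then
\begin{equation}\label{eq:bitangent}
J(C,p)=\{b_3=b_2^2-4b_4=0\}\subset\PP^6
\end{equation}
is the variety of lines through $p$ that are bitangent to the Coble quartic.

\begin{thm}\label{thm:A}
Every polarized orbifold $(Y,H)$ has an involution $\iota$, and determines a smooth curve $C$ of genus $3$ and an admissible point $p$, such that $Y/\iota\simeq J(C,p)$ and $H$ is the pullback of $\oo(1)$. The orbifold $Y$ is the normalization of $J(C,p)$ in the universal cover of its smooth locus.
\end{thm}

Let $\mathcal P$ be the moduli space of pairs $(C,p)$, where $p\in\PP^7$ is taken modulo the action of $\Aut(C)$ and of the $2$-torsion of the Jacobian.

\begin{cor}\label{cor:B}
The map $(Y,H)\mapsto(C,p)$ is an open immersion $\mathcal M\to\mathcal P$. In particular, the special complete intersections of Theorem \ref{thm:CGKK} are the fourfolds \eqref{eq:bitangent} with $(C,p)$ general.
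\end{cor}

We can then remove the word ``general'' from Theorem \ref{thm:CGKK}. There are exceptions, and we determine all of them.

\begin{thm}\label{thm:C}
For every polarized orbifold $(Y,H)$ the system $|H|$ is base point free, and $\varphi_{|H|}$ is finite of degree $2$ onto a complete intersection in $\PP^6$.
\begin{enumerate}
\item Suppose that $\Pic(Y)$ contains no class $\delta$ orthogonal to $H$ with $q(\delta)=-2$ and divisibility $2$. Then the image has type $(3,4)$ and is isomorphic to $Y/\iota$. The branch locus is an irreducible surface of degree $48$.
\item If such a class exists, the image has type $(2,6)$ and is not normal.
\end{enumerate}
The second case occurs along a non-empty irreducible divisor of $\mathcal M$, namely when $p$ lies on the Coble quartic or, for hyperelliptic $C$, on the quadric $Q$.
\end{thm}

We now outline the proofs. In Section \ref{sec:fixed} we compute the canonical class of the surface fixed by $\iota$. In Section \ref{sec:general} we show that, for general $Y$, a double cover of this surface is a divisor of class $4\Theta$ in a principally polarized abelian threefold. This produces the Coble quartic and the equations \eqref{eq:bitangent}. In Section \ref{sec:all} we specialize the equations to an arbitrary $(Y,H)$. Section \ref{sec:moduli} contains the proofs of Corollary \ref{cor:B} and Theorem \ref{thm:C}. We do not describe the complement of $\mathcal M$ in $\mathcal P$, and we do not treat divisibility $2$.

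The model for a description of this kind is O'Grady's work on double EPW sextics \cite{OG}. For those, and for double EPW quartics, the double cover of the fixed surface is studied in \cite{DK2,IKKR}. Lines through a point on double covers of projective space are studied in \cite{HK}. Other relations between Coble hypersurfaces and symplectic fourfolds appear in \cite{ABGR,PRRS}. The sequel \cite{CGKK2} of \cite{CGKK} concerns the K3 surface fixed by the symplectic involution. Three of our steps adapt known arguments: the connectedness theorem of \cite{De} in Proposition \ref{prop:alb}, the limits of hypersurfaces of \cite{CL} in Lemma \ref{lem:torsion}, and the comparison of Calabi--Yau degenerations by log discrepancies, as in \cite{NX}, in Lemma \ref{lem:criterion}.

\section{The covering involution and its fixed surface}\label{sec:fixed}

\subsection{Notation and known results}\label{subsec:known}
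We use the following facts about a polarized orbifold $(Y,H)$.
\begin{itemize}
\item The lattice $H^2(Y,\Z)$ is $\Lambda=U(2)^{\oplus3}\oplus E_8(-1)\oplus\langle-2\rangle^{\oplus2}$, and $D^4=6q(D)^2$ \cite{Me1}. The quotient construction gives $b_3(Y)=0$.
\item For $k\geq1$ one has $h^0(Y,kH)=k^4+3k^2+3$, by the Riemann--Roch formula of \cite{CGKK} and Kawamata--Viehweg vanishing.
\item The monodromy group is $O^+(\Lambda)$ \cite{BMM,Na}. The global Torelli theorem holds, and a Hodge monodromy operator preserving an ample class comes from a unique automorphism \cite{Me2,MR1,MR2}.
\item The pair $(Y,H)$ is a deformation of the partial resolution $Y_*$ of $X_*/\sigma$. Here $X_*$ is the double EPW quartic of a general symmetric Verra threefold and $\sigma$ is its symplectic involution. On $Y_*$ the class $H$ is nef and big, and is induced by the primitive polarization of degree $4$ of $X_*$ \cite[\S5.1]{CGKK}.
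\end{itemize}
As $\Lambda$ contains $U^{\oplus2}$, Eichler's criterion shows that the normal variety $\mathcal M$ is irreducible. The isometry equal to $1$ on $H$ and to $-1$ on $H^\perp$ is induced by an antisymplectic involution $\iota$, which extends to every family of polarized orbifolds. Let $f\colon Y\to J=Y/\iota$ be the quotient.

Families of orbifolds with an involution are locally trivial. Hence Theorem \ref{thm:CGKK} implies, for every $(Y,H)$, that $H$ descends to a line bundle on $J$, and that the ring
\[R=\bigoplus_{k\ge0}H^0(J,kH)\]
has the Hilbert function of a complete intersection $(3,4)$. Thus $R_1=H^0(Y,H)$ and
\[\chi(k):=\chi(J,kH)=\tfrac12(k^4+9k^2+4).\]
The smooth locus of $J$ has universal cover $Y\setminus\Fix(\iota)$, by the next lemma. So $(J,H)$ determines $(Y,H)$.

\begin{lem}\label{lem:local}
The involution $\iota$ fixes the $28$ singular points of $Y$. At their images, $J$ is locally a product $A_1\times A_1$ of two surface nodes. At its other singular points $J$ is locally $A_1\times\C^2$.
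\end{lem}
\begin{proof}
On the smooth locus of $Y$ the fixed locus is a Lagrangian surface, which gives the last statement. For the rest we may assume that $(Y,H)$ is general. Then $J$ is a complete intersection of dimension $4$, so it has no isolated quotient singularity. Hence each singular point of $Y$ is fixed, and a linear lift $g$ of $\iota$ to $\C^4$ does not satisfy $g^2=-1$. So $g$ is an antisymplectic involution, with eigenvalues $1,1,-1,-1$.
\end{proof}

Let $\nu\colon S\to\Sing(J)\simeq\Fix(\iota)$ be the normalization. The surface $S$ has $56$ nodes. Its smooth locus is Lagrangian in $Y$, so its conormal bundle is $T_S$.

\subsection{The canonical class of $S$}
\begin{prop}\label{prop:S}
The surface $S$ is connected, and $2K_S\sim4H$, $H^2=48$, $\chi(\oo_S)=32$.

If $(Y,H)$ is general and $J=\{F_3=F_4=0\}$, there is a section $\lambda\in H^0(S,H)$ with
\begin{equation}\label{eq:sections}
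H^0(S,H)=R_1\oplus\C\lambda,\quad H^0(S,2H)=R_2\oplus\lambda R_1,\quad H^0(S,3H)=R_3+\lambda R_2 .
\end{equation}
The quartic $G=\lambda F_3+F_4$ is singular along the image of $S$ in $\PP^7$, and its Hessian has rank $5$ at a general point of this image.
\end{prop}
\begin{proof}
The first statement is invariant under deformation, so let $(Y,H)$ be general. Then $H^2=48$ by Theorem \ref{thm:CGKK}. Consider the exact sequence
\begin{equation}\label{eq:T1}
0\to T_J\to T_{\PP^6}|_J\to\oo_J(3)\oplus\oo_J(4)\to\mathcal T^1\to0,\qquad \mathcal T^1=\mathcal Ext^1(\Omega_J,\oo_J).
\end{equation}
If $N=\Omega_S$ is the normal bundle of $S$ in $Y$, the equation of the cone $N/{\pm1}\subset\Sym^2N$ takes values in $(\det N)^2$. Together with Lemma \ref{lem:local}, this gives $\mathcal T^1=\nu_*\oo_S(2K_S)$. The last map in \eqref{eq:T1} is therefore given by sections $a\in H^0(2K_S-3H)$ and $b\in H^0(2K_S-4H)$ without common zeros.

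The sheaf $T_J$ is a direct summand of $f_*T_Y\simeq f_*\Omega_Y^{[1]}$. By Akizuki--Nakano vanishing on the orbifold $Y$, we have $H^i(T_J(-k))=0$ for $i\le2$ and $k\geq1$. The Euler sequence gives $H^1(T_{\PP^6}|_J(-k))=0$, and also $H^0(T_{\PP^6}|_J(-k))=0$ for $k\ge2$. Hence
\begin{equation}\label{eq:ab}
H^0(S,2K_S-kH)=aR_{3-k}+bR_{4-k}\qquad(k\ge1),
\end{equation}
and for $k\ge2$ the right side is isomorphic to $R_{3-k}\oplus R_{4-k}$.

Next put $d=K_S\cdot H$ and $P(k)=\chi(T_J(k))$. Since $\iota$ is antisymplectic, Serre duality shows that the anti-invariant part of $f_*T_Y(k)$ has Euler characteristic $P(-k)$. Thus $P(0)=\frac12\chi(\Omega_Y^{[1]})=-14$. In the holomorphic Lefschetz formula the $28$ points contribute a term independent of $k$, so
\[P(k)-P(-k)=\tfrac14\bigl(c_1(T_S)-c_1(N)\bigr)\cdot kH=-kd/2 .\]
By \eqref{eq:T1},
\[\chi(S,2K_S+kH)=P(k)-7\chi(k+1)+\chi(k)+\chi(k+3)+\chi(k+4).\]
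The coefficients of $k$ give $3d/2=-d/4+168$, so $d=96$. The constant terms give $\chi(S,2K_S)=224$.

Let $S_1$ be the union of the components of $S$ on which $b$ vanishes, and suppose that $S_1\ne\emptyset$. On $S_1$ we have $2K_S\sim3H$. By \eqref{eq:ab}, the section equal to $a$ on $S_1$ and to $0$ elsewhere has the form $a+xb$ with $x\in R_1$. Off $S_1$ we get $a=-xb$, so $b$ has no zeros there and $2K_S\sim4H$. This gives $d<96$, which is false.

So $\dv(b)$ is an effective divisor of degree $2\cdot96-4\cdot48=0$, and $2K_S\sim4H$. Now \eqref{eq:ab} with $k=4$ shows that $S$ is connected. Also $\chi(\oo_S)=224-K_S^2=32$.

Put $\lambda=a/b$. Then \eqref{eq:ab} gives \eqref{eq:sections}, and \eqref{eq:T1} gives $\lambda\,dF_3+dF_4=0$ along $S$. So $G$ is singular along $S$. At a point of type $A_1\times\C^2$ we have $dF_3\neq0$. There the Hessian of $G$ is the sum of a hyperbolic plane and a form of rank $3$.
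\end{proof}

We put $\eta=\oo_S(2H-K_S)$, a $2$-torsion line bundle, and denote by $\wS\to S$ the associated \'etale double cover.

\subsection{Restriction of sections to $S$}
As $K_S$ is ample, $S$ has an orbifold K\"ahler--Einstein metric \cite{Ko}. So the symmetric powers of $T_S$ and of $T_{\wS}$ are Hermite--Einstein, and in particular semistable.

\begin{lem}\label{lem:rank}
Let $(Y,H)$ be any polarized orbifold.
\begin{enumerate}
\item The restriction $R_k\to H^0(S,kH)$ is injective for $k=1,2$.
\item Every divisor in $|H|$ on $J$ is reduced and irreducible.
\item No non-zero element of rank at most $4$ of $\Sym^2R_1$ vanishes on $S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A non-zero element of the kernel vanishes on $Y$ to some even order $n\geq2$ along $S$. Its leading term is a non-zero section of $\Sym^nT_S(kH)$, which has slope $(k-n)H^2$. So $k=n=2$, and we get a parallel section of $\mathcal End_0(T_S)\otimes\eta$. Then $S$ is locally a metric product of curves, so $K_S^2=2c_2^{\rm orb}(S)$. But $K_S^2=192$ and $c_2^{\rm orb}(S)=12\cdot32-192-56\cdot\frac32=108$.

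(2) The class $H$ is primitive in the torsion-free group $H^2(Y_{\rm reg},\Z)$. Indeed, we can check this on $Y_*$, where it pulls back to a primitive class in $H^2(X_*\setminus\Fix(\sigma),\Z)=H^2(X_*,\Z)$. So the class of every $\iota$-invariant Weil divisor is an integral multiple of $H$.

(3) Write the quadric as $x_1x_2-x_3x_4$. By (1) it vanishes in the domain $R$. By (2), either both products are zero, or their factors agree up to order and scalars. In both cases the quadric is zero.
\end{proof}

\section{The general orbifold and the Coble quartic}\label{sec:general}

\subsection{Kummer threefolds}\label{subsec:Km}
Let $(A,\Theta)$ be the Jacobian of a smooth curve $C$ of genus $3$, with $\Theta$ symmetric. Put $\LL=\oo_A(2\Theta)$ and $V=H^0(A,\LL)$. We regard $V$ as the space of linear forms on $\PP^7\supset\Km=A/{\pm1}$. We recall the following properties of the theta map $\SU_C(2)\to\PP^7$; see \cite{B2} for a survey.
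\begin{itemize}
\item[(K1)] If $C$ is not hyperelliptic, $\Km$ lies on no quadric. The theta map is an isomorphism onto $\{\Psi=0\}$, the only quartic singular along $\Km$ \cite{NR2,La,B1}.
\item[(K2)] If $C$ is hyperelliptic, $\Km$ lies on exactly one quadric $\{Q=0\}$. This quadric is smooth and the theta map is a double cover of it \cite{DR}. The branch locus is a quartic section $\{Q=B=0\}$, since the canonical bundle of $\SU_C(2)$ is $\oo(-4)$ \cite{DN}.
\item[(K3)] The singular locus of $\SU_C(2)$ is $\Km$ \cite{NR1}. The Hessian of a local equation of $\SU_C(2)$ has rank $4$ at the smooth points of $\Km$ and rank $1$ at its $64$ singular points \cite{La}. In the hyperelliptic case, $\{Q=B=0\}$ therefore has singular locus $\Km$, and the Hessian of $B$ on the quadric has rank $3$, respectively $0$, at these points.
\end{itemize}

\subsection{Anti-invariant sections of $2H$}
In the rest of this section $(Y,H)$ is general. The space $W\subset H^0(Y,2H)$ of anti-invariant sections has dimension $31-28=3$. Its elements vanish on $\Fix(\iota)$.

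\begin{lem}\label{lem:base}
The base scheme of $W$ coincides with $\Fix(\iota)$ outside a set of dimension at most $1$.
\end{lem}
\begin{proof}
We specialize to $Y_*$, using the description of $X_*$ by conics on a Verra fourfold \cite{IKKR}. Let $E=\C^3$, and let $g$ be a general quadratic form on $E\otimes E$ invariant under transposition. The EPW quartic $Z$ consists of the triples $(E_1,E_2,e)$, where $E_1,E_2\subset E$ are planes, $e$ is a multiple of the determinant on $E_1\otimes E_2$, and $g+e$ is degenerate on $E_1\otimes E_2$. It is finite of degree $4$ over $\PP^2\times\PP^2$.

The double cover $X_*\to Z$ is the discriminant cover, branched along a surface of degree $72$. So $X_*=\Spec(\oo_Z\oplus\mathcal C(-2))$, where $\mathcal C$ is the cokernel sheaf of $g+e$ \cite{DK1}. The direct image of $\mathcal C$ on $\PP^2\times\PP^2$ is $(E_1\otimes E_2)^*$, so $H^0(\mathcal C)=(E\otimes E)^*$.

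In a general one-parameter deformation of $(Y_*,H)$ the map to $\PP^6$ has degree $2$ on all fibres. The covering involution acts on its Stein factorization, whose central fibre is $X_*/\sigma$. So the spaces $W$ form a vector bundle, with central fibre $W_*=H^0(\mathcal C)^\sigma$. Since $\sigma$ acts by plus or minus the transposition and $\dim W_*=3$, it acts by minus the transposition and $W_*=\bigwedge^2E^*$.

The space $W_*$ fails to generate $\mathcal C$ exactly where $\ker(g+e)$ contains a non-zero symmetric tensor. If $E_1\ne E_2$, this tensor is $u\otimes u$ with $u\in E_1\cap E_2$. Then $g(u\otimes u,u\otimes v)=0$ for all $v\in E_1+E_2=E$. This is impossible, because the plane quartic $g(u\otimes u)=0$ is smooth.

If $E_1=E_2$, the condition is that $g+e$ is degenerate on $\Sym^2E_1$. This is a cubic equation in $e$, and defines a surface $Z'$ of degree $12$ that is finite over $\PP^2$. At a general point of $Z'$ the root $e$ is simple, so $Z\to\PP^2\times\PP^2$ is \'etale. The kernel is spanned there by a tensor $n$ of rank $2$, the vertex of a line pair in a general pencil of conics. At nearby points of $Z$ the column and row spaces of $n$ are $E_1$ and $E_2$. So the equation $n=n^T$ defines $Z'$ with its reduced structure. Moreover $\sigma$ exchanges the two sheets of $X_*$ over this point.

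Thus the two-dimensional part of the base scheme of $W_*$ on $X_*$ is generically reduced of degree $72+24$, and $\sigma$ acts generically freely on it. On $Y_*$, the preimage of a general $\PP^4\subset\PP^6$ meets the base scheme in $48$ reduced points. On nearby fibres this intersection is finite of length at most $48$. As $\Fix(\iota)$ has degree $48$, the lemma follows.
\end{proof}

Taking normal derivatives along $S$, we get a map of reflexive sheaves
\begin{equation}\label{eq:W}
W\otimes\oo_S\to T_S(2H)=\Omega_S^{[1]}\otimes\eta .
\end{equation}

\begin{lem}\label{lem:gen}
The map \eqref{eq:W} is surjective outside a finite set.
\end{lem}
\begin{proof}
A general $Y'\in|H|$ is a smooth threefold. It meets $\Fix(\iota)$ in a smooth curve $\Gamma$ of degree $48$, whose normal bundle has degree $K_S\cdot H=96$. Blow up $\Gamma$ in $Y'$, with exceptional divisor $F$. Then $W$ gives a net in $|M|$, where $M=2H-F$, and
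\[M^3=8\cdot24-6\cdot48+96=0 .\]
By Lemma \ref{lem:base}, the base locus of the net consists of finitely many points and fibres of $F\to\Gamma$. Two general members meet in a curve containing the base locus. The class $M$ has non-negative degree on each component of this curve, and positive degree on any component containing a base point. So there are no base points. Hence \eqref{eq:W} is surjective along the ample curve $\Gamma\subset S$.
\end{proof}

\subsection{The Albanese map}
\begin{prop}\label{prop:alb}
The surface $\wS$ is connected. Its Albanese variety $A$ is the Jacobian of a smooth curve of genus $3$, and the Albanese map embeds $\wS$ as the divisor of a section $\mu$ of $\LL^2$. The involution of $\wS$ is induced by $-1$, and restriction identifies $\LL$ with $H$ and $V$ with $H^0(S,H)$.
\end{prop}
\begin{proof}
The kernel of \eqref{eq:W} is reflexive of rank one, hence equal to $\oo(-K_S)$. We have
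\[\chi(\Omega_S^{[1]}\otimes\eta)=K_S^2-10\chi(\oo_S)+56=-72,\qquad 3\chi(\oo_S)-\chi(-K_S)=-128 .\]
So the cokernel has length $56$. On a surface with nodes, all reflexive $1$-forms come from the Albanese variety. Hence the image of \eqref{eq:W} lies in $\Omega_S\otimes\eta$, where $\Omega_S$ is the sheaf of K\"ahler differentials. This is a subsheaf of colength $1$ at each node. We obtain an exact sequence
\[0\to\oo(-K_S)\to W\otimes\oo_S\to\Omega_S\otimes\eta\to0 .\]
If $\eta$ were trivial, Kodaira vanishing would give $h^{1,0}(S)=3$ and $p_g(S)=34$. But $h^0(S,2H)=35$ by \eqref{eq:sections}. So $\wS$ is connected. The same vanishing on $\wS$ gives $H^0(\Omega_{\wS})=W$. Thus $\dim A=3$ and the Albanese map $a$ is unramified.

The Gauss map of $a$ is given by $\bigwedge^2W\subset H^0(K_{\wS})$, whose base ideal is the ideal of the $112$ nodes. Its degree is $384-2\cdot112>0$. So the difference map $\wS\times\wS\to A$ is a submersion outside a set of dimension at most $2$. The finite part of its Stein factorization is then \'etale, by purity of the branch locus. It is an isomorphism, as $a$ is surjective on fundamental groups. So the fibre $\wS\times_A\wS$ over $0$ is connected. The diagonal is open and closed in it, hence $a$ is an embedding.

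The divisor $\wS\subset A$ is ample, with normal bundle $K_{\wS}=2H$. The involution acts by $-1$ on $H^0(\Omega_A)$, so it is $-1_A$ for a suitable origin. By the Lefschetz theorem, $H^1(A,\Z)\simeq H^1(\wS,\Z)$, and $H^2(A,\Z)\to H^2(\wS,\Z)$ is injective with torsion-free cokernel. So $H$ extends uniquely to a symmetric line bundle $\LL$ on $A$, and $\LL^2=\oo_A(\wS)$.

We find $c_1(\LL)^3=48$. So $H^0(A,\LL)=H^0(\wS,H)$ has dimension $8$, and equals its invariant part $H^0(S,H)$. By the holomorphic Lefschetz formula, $-1$ then acts trivially on the fibres of $\LL$ at all $64$ fixed points. Thus $\LL$ is totally symmetric, that is, $\LL=\oo_A(2\Theta)$ with $\Theta$ symmetric, and $\Theta$ is principal.

Finally, $S\subset\PP^7$ lies on only one quadric, by \eqref{eq:sections}. If $(A,\Theta)$ were decomposable, $S$ would lie on the Segre variety $\PP^1\times\PP^3$. So $A$ is the Jacobian of a smooth curve.
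\end{proof}

\subsection{The equations}
The hyperplane $R_1\subset V$ defines a point $p\in\PP^7$.

\begin{thm}\label{thm:general}
For general $(Y,H)$ the curve $C$ is not hyperelliptic and $\Psi(p)\neq0$. After rescaling,
\[\Psi=\rho^2+\lambda F_3+F_4,\]
where $\rho$ is a quadric with $S=\Km\cap\{\rho=0\}$. In particular $J=J(C,p)$.
\end{thm}
\begin{proof}
Let $v_1,\dots,v_8$ be a basis of $V$. Since $G=\lambda F_3+F_4$ is singular along $S$, on $A$ we have $G=c\mu^2$ and $\partial G/\partial v_i=\mu\ell_i$, with $c\in\C$ and $\ell_i\in V$. So $\sum\ell_i\,dv_i=2c\,d\mu$ on the affine cone over $A$. Write $\sum\ell_i\,dv_i=d\rho+\beta$, where $\rho\in\Sym^2V$ and $\beta$ is a combination of the forms $v_idv_j-v_jdv_i$. Contracting with the Euler field gives $\rho|_A=2c\mu$. Hence $\beta$ lies in the kernel of the Wahl map $\bigwedge^2V\to H^0(\Omega_A\otimes\LL^2)$.

This map is injective. Indeed, $\bigwedge^2V$ has the basis $\theta_\epsilon(u+u')\theta_\epsilon(u-u')$, where $\epsilon$ runs through the $28$ odd characteristics. Up to a constant, the images are $\theta_\epsilon(2u)\,d\theta_\epsilon(0)$. They are independent, because $d\theta_\epsilon(0)\neq0$ in genus $3$. We conclude that
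\begin{equation}\label{eq:dG}
\partial G/\partial v_i=\mu\,\partial\rho/\partial v_i\quad\text{on }A\text{, for all }i.
\end{equation}
Here $\rho\ne0$, for otherwise $G$ would be singular along $\Km$ and its Hessian would have rank at most $4$ on $S$. So $\rho$ is the unique quadric containing $S$, and $\rho(p)\neq0$ by \eqref{eq:sections}.

If $C$ is not hyperelliptic, then $c\ne0$. By \eqref{eq:dG}, the quartic $G-\rho^2/4c$ is singular along $\Km$. It does not vanish at $p$, and it is the Coble quartic by (K1).

It remains to exclude that $C$ is hyperelliptic. In this case we may take $Q=\rho$. The section $\mu$ is not the restriction of a quadric, so it spans the even part $H^0(\LL^2)^+$ modulo $\Sym^2V$. By \eqref{eq:dG}, the image of $\Sym^3V\to H^0(\LL^3)^+$ contains $\mu V$. By \eqref{eq:sections} this map is therefore surjective. Its kernel has dimension $120-112=8$ and equals $QV$. So $Q^2$ is the only quartic singular along $\Km$.

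Let $G'$ and $\mu'$ come from another such orbifold with the same $(C,p)$. After scaling, $\mu-\mu'$ is the restriction of a quadric $\rho'$. By \eqref{eq:dG}, $G-G'-\rho'Q$ is singular along $\Km$. So $Q$ divides $G-G'$. As $Q$ has degree $2$ in $\lambda$, we get $G=G'$. Thus $(C,p)$ determines $(Y,H)$. But such pairs depend on $5+7<13$ moduli, a contradiction.
\end{proof}

\begin{rem}
A secant of $\Km$ through $p$ is bitangent to the Coble quartic, and both its ends lie on $S$. So the $28$ singular points of $Y$ correspond to the secants of $\Km$ through $p$.
\end{rem}

\section{Arbitrary polarized orbifolds}\label{sec:all}
Now let $(Y,H)$ be arbitrary. Let $O$ be the local ring of a smooth curve, with parameter $t$. Choose a deformation of $(Y,H)$ over $O$ whose generic fibre satisfies the results of Section \ref{sec:general}. We make finite base changes without comment. Families are denoted by $\mathcal J,\mathcal S,\dots$, and their central fibres by $J,S,\dots$. The ring $R_O=\bigoplus H^0(\mathcal J,kH)$ is flat over $O$, and $R_O/tR_O=R$.

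\subsection{The limit of the Albanese map}
The relative Albanese variety of $\widetilde{\mathcal S}$ is a principally polarized abelian scheme $\mathcal A$. The map $a\colon\widetilde{\mathcal S}\to\mathcal A$ is equivariant and satisfies $a^*\LL=H$, so it is finite. Let $\mu\in H^0(\mathcal A,\LL^2)$ be an equation of its image, and let $D=a(\wS)\subset A$. At $t=0$ we have $\dv(\mu)=mD$, where $m$ is the degree of $\wS\to D$. As the class of $\Theta$ is primitive, $m\in\{1,2,4\}$.

The kernel of $V\to H^0(S,H)$ has dimension at most $1$. By Lemma \ref{lem:rank}(1), $R_{O,1}$ is saturated of corank $1$ in $H^0(\mathcal S,H)$. So the point $p$ of Theorem \ref{thm:general} extends over $O$, and the linear forms vanishing at $p$ restrict to elements of $R_{O,1}$. At $t=0$ we denote the space of these forms by $V^p$. We get a map $V^p\to R_1$ of rank at least $6$.

\begin{lem}\label{lem:degree}
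The abelian variety $A$ is the Jacobian of a smooth curve $C$, and $m\le2$.
\end{lem}
\begin{proof}
If $A$ is decomposable, then $V=V_2\otimes V_4$ and $A$ maps to the Segre variety. There is a plane $V'\subset V_4$ with $V_2\otimes V'\subset V^p$. The corresponding $2\times2$ minor gives a non-zero element of rank at most $4$ of $\Sym^2R_1$ that vanishes on $S$. This contradicts Lemma \ref{lem:rank}(3).

Suppose that $m=4$. Then $D=\{\theta=0\}$ is a symmetric theta divisor. Put $L=\oo_D(D)$, so that $2L$ pulls back to $H$. The derivatives $\sigma_i=\partial_i\theta\in H^0(D,L)$ define the Gauss map $\gamma\colon D\dashrightarrow\PP^2$. The products $\sigma_i\sigma_j$ are the restrictions of $\partial_i\theta\,\partial_j\theta-\theta\,\partial_i\partial_j\theta\in V$. So $R_1$ contains a hyperplane $V'$ of $\Sym^2\langle\sigma_1,\sigma_2,\sigma_3\rangle$.

This hyperplane is given by a quadratic form on $\langle\sigma_1,\sigma_2,\sigma_3\rangle$. If the form is degenerate, then $V'$ contains $\sigma_1^2,\sigma_1\sigma_2,\sigma_2^2$ in a suitable basis, against Lemma \ref{lem:rank}(3). So $V'$ defines a map $\psi\colon Y\dashrightarrow\PP^4$ sending $S$ onto a smooth projected Veronese surface. By Lemma \ref{lem:rank}(2), $\psi(Y)$ is not contained in this surface, which has reducible hyperplane sections.

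Let $N$ be the normal bundle of the Veronese surface. The pullback of its ideal vanishes along $S$ to a finite even order $n\geq2$. The leading term is a non-zero map $\Sym^n\Omega_{\wS}\to a^*\gamma^*N$, defined outside a finite set. The source is semistable of slope $2n(a^*L)^2$ with respect to $a^*L$. Maximal slopes are compatible with finite pullback. So on $D$ the sheaf $\gamma^*N$ has a subsheaf of $L$-slope at least $4L^2=24$.

We show that this is impossible. The sequence
\[0\to\oo_{\PP^2}(2)\to\Sym^2T_{\PP^2}\to N\to0\]
gives $c_1(N)=7$ and $H^0(N(-4))=0$. So $N$ is stable. If $C$ is not hyperelliptic, $\gamma$ is a finite morphism and $\gamma^*N$ is semistable of slope $21$.

If $C$ is hyperelliptic, $D$ has one node. On its resolution $L=h+F$, where $h=\gamma^*\oo(1)$ has $h^2=4$, and the exceptional curve $F$ maps isomorphically onto a conic. The slope of $\gamma^*N$ is again $21$. A saturated subsheaf $M$ of rank one has $M\cdot h\le\frac72h^2=14$, by semistability. The bundle $N(-2)|_F$ has degree $6$ and is globally generated. It has no trivial quotient, since no hyperplane section of the Veronese surface is singular along $F$. So $M\cdot F\le5+4$, and $M\cdot L\le23$.
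\end{proof}

\begin{lem}\label{lem:torsion}
At $t=0$ the section $\mu$ has multiplicity at most $2$ at each point of $A[2]$. If a non-zero $\ell\in V$ vanishes on $D$, then $m=2$, $D=\dv(\ell)$ and $D\cap A[2]=\emptyset$.
\end{lem}
\begin{proof}
If $m=1$, the scheme $\{\mu=0\}$ has normal generic fibre and reduced central fibre. So it is normal and equals $\widetilde{\mathcal S}$. As the involution of $\wS$ is free, $D$ avoids $A[2]$.

Let $m=2$. At $t=0$ we have $\mu=\ell^2$, where $\ell$ is an even or odd section of a square root $\LL'$ of $\LL^2$. Lift $\ell$ over $O$, with the same parity, so that $\mu-\ell^2$ vanishes to the highest possible order in $t$. This order is finite, since $\mu$ is not a square. After a base change $\mu=\ell^2-t^{2e}g$, where $g$ does not vanish on $D$.

The subscheme $\{\ell=t^ey,\ y^2=g\}$ of the total space of $\LL'$ is finite over $\mathcal A$ and has reduced central fibre. As before, it equals $\widetilde{\mathcal S}$. So
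\[\wS=\{\ell=0,\ y^2=g\}.\]
Let $o\in D\cap A[2]$. If $\ell$ is an even function near $o$, so is $y$, and the points of $\wS$ over $o$ are fixed. This is impossible, so $\ell$ is odd near $o$. In particular $\ell\notin V$. Since $\wS$ has only nodes, $\ell$ has multiplicity at most $2$ at $o$, hence exactly $1$.
\end{proof}

\subsection{A criterion for recognizing the limit}
\begin{lem}\label{lem:criterion}
Let $\mathcal J'\subset\PP_O(1^7,2)$ be defined by forms $F_2,F_3,F_4$ of degrees $2,3,4$, and let $R'_O$ be the quotient of the polynomial ring by these forms. Let $R'_O\to R_O$ be a graded homomorphism that becomes an isomorphism after inverting $t$. Suppose that the induced rational map $J\dashrightarrow J'$ sends some point to a point $\xi$ at which $J'$ is a semi-log canonical hypersurface germ of dimension $4$. Then $R'_O/tR'_O\simeq R$.
\end{lem}
\begin{proof}
Let $\omega$ be the Poincar\'e residue of $F_2,F_3,F_4$, and put $\Omega=\omega\wedge dt/t$. For a divisor $E$ over $t=0$, put $\mathrm{wt}(E)=1+\mathrm{ord}_E\Omega$. Let $k=\mathrm{wt}(J)$.

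Near $\xi$ the pair $(\mathcal J',J')$ is log canonical, by inversion of adjunction \cite{Ka}, and $\Omega$ generates $K_{\mathcal J'}+J'$. So $k\geq0$. On the other hand $K_{\mathcal J}$ is trivial, and $(\mathcal J,J)$ is purely log terminal because $J$ has quotient singularities. The weight of $E$ is its log discrepancy for $(\mathcal J,J)$ plus $k\,\mathrm{ord}_Et$. So $\mathrm{wt}(E)>0$ for all $E\neq J$.

Let $\mathcal J''\subset\mathcal J'$ be the closure of the generic fibre. On the smooth locus of the ambient space, every local section of the dualizing sheaf of $\mathcal J''$ is a regular multiple of $\omega\wedge dt$. This is adjunction if the $F_i$ form a regular sequence. The general case follows by adding to the $F_i$ general elements of the ideal of $\mathcal J''$, since the multiplier is multilinear in the $F_i$. So every component of the central fibre of the normalization of $\mathcal J''$ has weight at most $0$. Therefore $J$ is the only component.

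It follows that $J''$ is irreducible and that $J\dashrightarrow J''$ is dominant. Near $\xi$ we have $J''=J'$. So $J''$ is a generically reduced component of $J'$ of degree $12=2\cdot3\cdot4/2$. By B\'ezout's inequality $J'$ has no other component. Thus $R'_O/tR'_O$ is a complete intersection domain and injects into $R$. The two rings have the same Hilbert function.
\end{proof}

To check the hypothesis we use the following observation. Let $T$ be smooth, and let $G=\lambda F_3+F_4$ be singular at a point of $T\times\C$ where $dF_3\neq0$. After a change of the coordinate $\lambda$,
\begin{equation}\label{eq:split}
G=\lambda F_3+g,
\end{equation}
where $g$ is an equation of $\{F_3=F_4=0\}$ in $\{F_3=0\}$. So $G$ and $g$ differ by a hyperbolic plane.

\subsection{Lines on a sevenfold}
By Lemma \ref{lem:degree}, $\mathcal A$ is the Jacobian of a family of smooth curves with central fibre $C$. Let $\Psi$ be the Coble quartic of the generic fibre, scaled to be primitive over $O$. Choose coordinates $(x,\lambda)$ adapted to $p$. By Theorem \ref{thm:general} and Gauss's lemma,
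\[\Psi=\tau^2\quad\text{in }R_O[\lambda].\]
On the generic fibre $\tau$ is a multiple of the quadric $\rho$.

Suppose that $C$ is hyperelliptic. By (K2), the section ring of $\SU_C(2)$ is a complete intersection $(2,4)$ in $\PP(1^8,2)$. By Kawamata--Viehweg vanishing it deforms flatly with the curve, so over $O$ it has equations $Q=\varepsilon\zeta$ and $\zeta^2=B$. Thus
\[\Psi=Q^2-sB,\qquad s=\varepsilon^2\in tO .\]
From $d\Psi=0$ along the Kummer threefolds we get a section $w\in H^0(\mathcal A,\LL^2)$ with $Q=sw$ and $dB=2w\,dQ$ along them.

\begin{lem}\label{lem:w}
At $t=0$ the section $w$ is not the restriction of a quadric.
\end{lem}
\begin{proof}
Suppose that $w$ is the restriction of a quadric $\rho'$. Then $B-2\rho'Q+cQ^2$ is singular along $\Km$. Let $N$ be the normal bundle of $A^\circ=A\setminus A[2]$ in $\PP^7$. By (K3), for general $c$ the Hessian gives $N^*(2)\simeq N(-2)$. So $dQ$ gives a non-zero section of $N(-2)$. But $N$ is the quotient of $V^*\otimes\LL$ by an extension of trivial bundles, and $H^0(A^\circ,\LL^{-1})=H^1(A^\circ,\LL^{-2})=0$. So $H^0(N(-2))=0$.
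\end{proof}

In the hyperelliptic case $(Q-\tau)(Q+\tau)=sB$ in $R_O[\lambda]$. Since $R$ is a domain, we can factor $s=s_1s_2$ in $O$ so that $\zeta_1=(Q-\tau)/s_1$ and $\zeta_2=(Q+\tau)/s_2$ lie in $R_O[\lambda]$. If one factor is a unit, we arrange that $s_2=1$ and put $\zeta=\zeta_1$. If $C$ is not hyperelliptic, we put $\zeta=\tau$ and $w=0$. We obtain a solution in $R_O[\lambda]$ of one of the following systems:
\[
\begin{array}{lll}
{\rm(N)}&\zeta^2=\Psi,&C\text{ not hyperelliptic};\\[2pt]
{\rm(H1)}&\zeta(2Q-s\zeta)=B,&C\text{ hyperelliptic};\\[2pt]
{\rm(H2)}&\zeta_1\zeta_2=B,\quad s_1\zeta_1+s_2\zeta_2=2Q,\quad&C\text{ hyperelliptic, }s_1,s_2\in tO.
\end{array}
\]

Regard the $\zeta$'s as coordinates of weight $2$, and discard the locus where all coordinates of weight $1$ vanish. Each system then defines a hypersurface $\mathcal X$ in a scheme $\mathcal Z$ that is smooth of relative dimension $8$ over $O$. In case (H2), $\mathcal Z$ is given by the second equation. The family of Kummer threefolds embeds into $\mathcal X$ by $\zeta=w$, respectively by $(\zeta_1,\zeta_2)=(s_2w,s_1w)$. By (K3), it is the singular locus of every fibre, and the Hessian has rank $5$ at its smooth points. Since $\tau$ vanishes on $\mathcal S$, the solution maps $S$ onto $\overline D=D/{\pm1}\subset\Km\subset X$.

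Write the solution as
\[\zeta=\alpha\lambda^2+y\lambda+z,\qquad\text{respectively}\qquad\zeta_i=\alpha_i\lambda^2+y_i\lambda+z_i .\]
It is a family of lines on $\mathcal X$ through the section $\mathbf p=(p,\alpha)$, respectively $(p,\alpha_1,\alpha_2)$. We write $\Psi=\sum b_i\lambda^{4-i}$ in case (N), and $B=\sum b_i\lambda^{4-i}$ otherwise. If $Q(p)=0$ at $t=0$, we write $Q=u\lambda+v$ there. Then $u\neq0$, and $v$ has rank $6$ modulo $u$. In case (H2) we have $Q=0$ in $R[\lambda]$. So $Q(p)=0$, and $u$ spans the kernel of $V^p\to R_1$.

\begin{lem}\label{lem:smooth}
At $t=0$ the point $p$ is not a singular point of $\Km$, and $\mathbf p$ is a smooth point of $X$.
\end{lem}
\begin{proof}
Suppose that $p$ is the image of $o\in A[2]$. The elements of $V^p$ vanish to order at least $2$ at $o$. By Lemma \ref{lem:torsion}, the map $V^p\to R_1$ is injective. So we are in case (N) or (H1), $y$ is a linear form in $x$ over $O$, and $z$ is a quadratic form in $x$ over $O[1/t]$. Up to a scalar in $O[1/t]$,
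\[\mu=w-\alpha\lambda^2-y\lambda-z .\]

In case (N), at $t=0$ we have $\alpha=0$ and $y^2=b_2\ne0$, by (K3). So $y$ vanishes on the tangent cone of $\Km$ at $p$, hence to order at least $4$ at $o$. As no quadric contains $\Km$, the limit of $\mu$ lies in $\C y\lambda+\Sym^2V^p$.

In case (H1), by (K3) we can translate $\zeta$ by a quadric so that, at $t=0$, $B$ has a triple point at $p$. Then $w$ vanishes to order at least $4$ at $o$. The identity $2Q\zeta=B$ in $R[\lambda]$ gives $\alpha=y=0$. By Lemma \ref{lem:w}, and since $Q\notin\Sym^2V^p$, the limit of $\mu$ lies in $\C w+\Sym^2V^p$.

In both cases $\mu$ has multiplicity at least $4$ at $o$, against Lemma \ref{lem:torsion}.

Now suppose that $\mathbf p$ is singular on $X$, so that it is a smooth point of $\Km$. By the Morse lemma with parameters, $\mathcal X$ has a local equation $u_1^2+\dots+u_5^2$ in relative coordinates on $\mathcal Z$. The tangent vector $\xi$ at $\mathbf p$ of our family of lines has coordinates $x$ and $y$, or $x$, $y_1$ and $y_2$, in $R_{O,1}$. It satisfies $\sum u_i(\mathbf p)\,du_i(\xi)=0$. The $u_i(\mathbf p)\in O$ are not all zero, as $\Psi(p)\neq0$ generically. Dividing by a power of $t$, we find a non-trivial linear relation among the $du_i(\xi)$ in $R_1$.

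At $t=0$ the second order terms give $\sum du_i(\xi)^2=0$ in $R$. This element of $\Sym^2R_1$ has rank at most $4$. It is non-zero, because $\xi\colon R_1^*\to T_{\mathbf p}Z=\C^8$ has rank at least $6$, and a form of rank $5$ does not vanish on a subspace of codimension $2$. This contradicts Lemma \ref{lem:rank}(3).
\end{proof}

Let $\mathcal J'$ be the scheme of lines on $\mathcal X$ through $\mathbf p$. It is obtained by treating $x$ and the coefficients $y,z$, or $y_i,z_i$, as unknowns, and comparing coefficients of $\lambda$ in the system. By Lemma \ref{lem:smooth}, the equations of degree $1$ stay independent at $t=0$.

In case (H2) one of the $\alpha_i$, say $\alpha_2$, is a unit. Otherwise both linear equations would lie in the kernel of $V^p\to R_1$. So in this case an equation of degree $2$ eliminates $z_1$.

In all cases $\mathcal J'$ is thus defined in $\PP_O(1^7,2)$ by forms $F_2,F_3,F_4$. Our solution gives a homomorphism $R'_O\to R_O$, which is an isomorphism after inverting $t$, by Theorem \ref{thm:general}.

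\begin{prop}\label{prop:slc}
At the image of a general point of $S$, the scheme $J'$ is a semi-log canonical hypersurface germ of dimension $4$.
\end{prop}
\begin{proof}
Everything in this proof takes place at $t=0$.

\emph{Case (a): $\Psi(p)\neq0$ in case {\rm(N)}, or $Q(p)\ne0$ in case {\rm(H1)}.} The equations of degrees $1$ and $2$ express $\zeta$ as a quadric $\rho(x,\lambda)$. So $J'=\{F_3=F_4=0\}\subset\PP^6$, where $G=\lambda F_3+F_4$ is the restriction of the equation of $X$ to $\{\zeta=\rho\}\simeq\PP^7$. The section $w-\rho$ is non-zero on $A$, by (K1) and Lemma \ref{lem:w}. So we may take $\mu=w-\rho$. For the same reasons it is not the square of an element of $V^p$. Hence $V^p=R_1$.

We claim that $F_3\neq0$. Otherwise, complete the square in $\rho$ in case (N), and in $Q$ in case (H1). The reflection $\lambda\mapsto-\lambda$ then preserves $\{\Psi=0\}$, respectively $\{Q=B=0\}$, and hence $\Km$. It lifts to an automorphism $g\ne\pm1$ of the variety $A$, and the ample divisor $\{\lambda=0\}$ lies in $\Fix(g)\cup\Fix(-g)$. But the divisorial part of this set consists of translates of a single abelian surface. This proves the claim.

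Next, $F_3$ is not singular along the image of $S$, which is a surface spanning $\PP^6$. Otherwise the polar quadric of $F_3$ at a general point of this surface would have rank at most $4$ and vanish on $S$. By Lemma \ref{lem:rank}(3) all these polars would be zero, and so $F_3=0$. Thus \eqref{eq:split} applies.

At a general point of $\overline D$ choose local coordinates on $Z$ such that $\Km=\{u_1=\dots=u_5=0\}$, the equation of $X$ is a non-degenerate quadratic form in the $u_i$, and $\overline D$ is cut on $\Km$ by a coordinate $r$. The smooth hypersurface $\{\zeta=\rho\}$ meets $\Km$ in $\{r^m=0\}$. If $m=1$, the Hessian of $G$ has rank $5$. If $m=2$, the conormal vector of the hypersurface is a combination of the $du_i$. When it is not isotropic, the Hessian of $G$ has rank $4$. In these cases $J'$ has a surface section of type $A_n$, with $n\le\infty$.

When the conormal vector is isotropic, we may assume that the form is $u_1u_2+u_3^2+u_4u_5$ and that the hypersurface is $u_5=r^2+\cdots$. Here the dots are terms of order at least $2$ in the ideal of $\Km$. Then $J'$ has a surface section $u_3^2+h(r,u_4)=0$, where $h$ has leading term $u_4(r^2+c\,ru_4+c'u_4^2)$. This cubic is not a cube. So the section is of type $D_n$ or is a pinch point.

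In all these cases $J'$ is semi-log canonical, by inversion of adjunction.

\emph{Case (b): $\Psi(p)=0$ in case {\rm(N)}, or $Q(p)=0$ in cases {\rm(H1)} and {\rm(H2)}.} One of the linear equations is a non-zero form $\ell\in V^p$. It is $b_1$, $b_1-2\alpha u$ and $u$ in the three cases. By Lemma \ref{lem:torsion}, $D=\dv(\ell)$. So $\{\ell=0\}$ meets $\Km$ transversally at a general point of $\overline D$.

We work with affine cones. Let $T=\{F_2=0\}$, and let
\[\mathrm{ev}\colon T\times\C\to Z\cap\{\ell=0\}\]
send a line and a value of $\lambda$ to the corresponding point. The equation of $X$ pulls back to $G=\lambda F_3+F_4$. It is enough to show that $\mathrm{ev}$ is \'etale at the point given by a general point of $S$. Indeed, $G$ then has Hessian of rank $5$ there, with kernel the tangent space to $\mathrm{ev}^{-1}(\overline D)$. The vector $\partial/\partial\lambda$ is not in this kernel, since $\overline D$ is not a cone with vertex $p$. Here we use that the Kummer threefold of an indecomposable $A$ contains no line. So $dF_3\neq0$, and $J'$ has a singularity $A_1\times\C^2$ by \eqref{eq:split}.

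Given the image point, the line is determined by one remaining coordinate of weight $1$, which satisfies an equation of degree $2$. The derivative of this equation with respect to that coordinate is, up to a scalar,
\[y\quad\text{in (N)},\qquad u\quad\text{in (H1)},\qquad\alpha_2y_1-\alpha_1y_2\quad\text{in (H2)}.\]
By Lemma \ref{lem:rank}(1), it suffices to show that this element of $R_1$ is non-zero.

In case (N) we have $y^2=b_2$ in $R$. Suppose that $y=0$. By (K1), $\overline D$ lies on no quadric of $\{\ell=0\}$. So $\Psi=\lambda b_3+b_4$ on this hyperplane. This quartic has Hessian of rank $4$ along $\overline D$, and $db_3\neq0$ because $\overline D$ is not a cone. The relation $\lambda\,db_3+db_4=0$ shows that $\overline D$ projects birationally from $p\notin\Km$, onto a surface of degree $24$. By \eqref{eq:split}, $\{b_3=b_4=0\}\subset\PP^5$ has generically two transversal branches along this irreducible surface.

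Cutting with a general $\PP^3$, we obtain a curve with $24$ nodes, of degree at most $12$, with at most two irreducible components. The Poincar\'e residue has no zeros on its normalization, and has poles at the $48$ points over the nodes. If $g_i$ are the genera of the components, this gives
\[-4\le\sum(2g_i-2)\le3\cdot12-48,\]
which is absurd.

For the hyperelliptic cases we first note the following.
\begin{itemize}
\item[$(*)$] If $D=\dv(u)$, $b_0=0$ and $b_1\in\C u$, then $b_2$ does not vanish on $\overline D$.
\end{itemize}
Indeed, $p$ is then singular on $\{Q=B=0\}$. By Lemma \ref{lem:smooth} and (K3), the Hessian of $B$ on the quadric has rank $3$ at $p$. The quadrics containing $\overline D$ lie in the ideal $(u,v)$. If $b_2$ were one of them, this Hessian would be a multiple of $v$, of rank $0$ or $6$.

In case (H1), suppose that $u=0$ in $R$. Then $D=\dv(u)$ and $v$ vanishes on $S$. The identity $2Q\zeta=B$ shows that $b_0$, $b_1$ and $b_2$ vanish on $S$. This contradicts $(*)$.

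In case (H2) we have $\alpha_1\alpha_2=b_0$ and $\alpha_2y_1+\alpha_1y_2=b_1$. Since $\zeta_1=\zeta_2=0$ on $S$, the coefficient of $\lambda^2$ in $\zeta_1\zeta_2=B$ gives
\[y_1y_2=2b_0\lambda^2+b_1\lambda+b_2\quad\text{on }S.\]
Suppose that $\alpha_2y_1=\alpha_1y_2$ in $R$. If $\alpha_1=0$, then $y_1=b_1=0$ in $R$, and we contradict $(*)$. If $\alpha_1\ne0$, both $y_i$ are multiples of $b_1$. We then obtain a quadric containing $\overline D$ but not $p$. This is impossible, as it lies in $(u,v)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{subsec:proofA}
By Lemma \ref{lem:criterion} and Proposition \ref{prop:slc}, $R$ is the coordinate ring of $J'$. Large odd multiples of $H$ are base point free on $J$. So $J'$ does not contain the singular point of $\PP(1^7,2)$.

This rules out case (H1) with $Q(p)=0$, where $F_4=2vz-b_4$. It also rules out case (H2) with $\alpha_1=0$, where the point with only $z_2\neq0$ satisfies all the equations. The remaining possibilities are these.
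\begin{enumerate}
\item[(i)] The point $p$ is not on the Coble quartic, respectively on the quadric $Q$. Then $J$ is a complete intersection $(3,4)$ in $\PP^6$.
\item[(ii)] The curve $C$ is not hyperelliptic and $p$ is a smooth point of the Coble quartic. Then
\[J=\{b_1=0,\ y^2=b_2,\ 2yz=b_3,\ z^2=b_4\}.\]
\item[(iii)] The curve $C$ is hyperelliptic and $Q(p)=0\neq B(p)$. After normalizing $b_0=1$ and $b_1=0$,
\[J=\{u=v=0,\ z_1+z_2=b_2+y^2,\ y(z_2-z_1)=b_3,\ z_1z_2=b_4\}.\]
\end{enumerate}
In each case $p$ is admissible and $J=J(C,p)$.

Finally, $(C,p)$ does not depend on the chosen deformation. The Jacobian of $C$ is the Albanese variety of $\wS$, polarized by a quarter of the class $a_*[\wS]$. We check that $V^p$ is the preimage of $R_1$ under $V\to H^0(S,H)$.

In case (i), $V^p$ embeds $J$. So $m=1$ and $V$ injects into $H^0(S,H)$, which gives the assertion. In cases (ii) and (iii) we have $m=2$. The coordinates of weight $2$ are polynomials in $x$, $\lambda$ and $y$ on $S$, and $S$ is birational to its image in $J$. So $y$ is not the restriction of an element of $V$. Hence $R_1$ meets the image of $V$ exactly in the image of $V^p$. \qed

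\section{The moduli space and the projective models}\label{sec:moduli}

\begin{proof}[Proof of Corollary \ref{cor:B}]
The space $\mathcal P$ is a finite quotient of a $\PP^7$-bundle over a moduli space of Jacobians with level structure. So it is irreducible and normal of dimension $13$. Theorem \ref{thm:general} gives a rational map $\mathcal M\dashrightarrow\mathcal P$. By Section \ref{sec:all}, at every point of $\mathcal M$ this map has a limit along each curve coming from the general locus, and the limit does not depend on the curve. As $\mathcal M$ is normal, the map is a morphism.

It is injective, since $J(C,p)$ determines $(Y,H)$. Both spaces have dimension $13$, so it is an open immersion by Zariski's main theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We saw in \S\ref{subsec:proofA} that the coordinates of weight $1$ have no common zero on $J$. So $|H|$ is base point free. In case (i), $R_1$ embeds $J$ as a complete intersection $(3,4)$. Its singular surface is irreducible of degree $48$, by Proposition \ref{prop:S}.

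In cases (ii) and (iii) we have $y\neq0$ in $R$. So the coordinates of weight $2$ are rational functions of the others, and $J\to\PP^6$ is birational onto its image. By elimination the image is
\[\{y^2=b_2,\ b_3^2=4b_2b_4\},\quad\text{respectively}\quad\{v=0,\ b_3^2=y^2((b_2+y^2)^2-4b_4)\}.\]
This is a complete intersection $(2,6)$. It is not normal, because its dualizing sheaf is $\oo(1)$ while $K_J$ is trivial.

Let $\mathcal Q\subset\mathcal M$ be the locus of cases (ii) and (iii). It is the preimage of the universal Coble quartic, whose hyperelliptic fibres are double quadrics. The latter is an irreducible divisor of $\mathcal P$. By Corollary \ref{cor:B}, $\mathcal Q$ is empty or an irreducible divisor.

Let $\mathcal H\subset\mathcal M$ be the locus where a class $\delta$ as in the statement exists. It is closed of pure codimension $1$. It is not empty: take a period with Picard lattice $\Z H\oplus\Z\delta$, where $\delta$ generates a summand $\langle-2\rangle$ of $\Lambda$. By the classification in \cite{MR2}, a class of square $-2$ and divisibility $2$ is not a wall divisor. So $H$ lies on no wall, and it is ample on some marked orbifold with this period \cite{MR1}.

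Let $(Y,H)\in\mathcal H\setminus\mathcal Q$. The reflection in $\delta$ is a Hodge monodromy operator fixing $H$. It comes from an automorphism of $(Y,H)$ that commutes with $\iota$ and differs from $1$ and $\iota$. This automorphism acts non-trivially on $J\subset\PP^6$, hence on $S$, whose image spans $\PP^6$. So $p$ has a non-trivial stabilizer in $A[2]\rtimes\Aut(A,\Theta)/{\pm1}$.

Such pairs have codimension at least $2$ in $\mathcal P$. Indeed, Jacobians with automorphisms other than $\pm1$ have at most $4$ moduli, and a non-zero element of $A[2]$ fixes only two copies of $\PP^3$. Hence $\mathcal H\setminus\mathcal Q$ has codimension at least $2$ in $\mathcal M$. It is open in $\mathcal H$, so it is empty. As $\mathcal Q$ is irreducible, $\mathcal H=\mathcal Q$.
\end{proof}

\end{document}
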